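# Null vectors of free product states and ideals in reduced free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** The left kernel of the free product state on a reduced free product of C\*-algebras is computed from the left kernels of the given states. It is also shown that, outside one degenerate case, every ideal either consists of compact operators or has finite codimension. A necessary and sufficient condition for simplicity follows.

Let $I$ be a set with at least two elements. For $\iota\in I$ let $A_\iota\ne\mathbb C$ be a unital C\*-algebra with a state $\phi_\iota$ having faithful GNS representation. The reduced free product of Voiculescu [19] and Avitzour [1] (see also [20]),
$$(A,\phi)=\mathop{*}_{\iota\in I}(A_\iota,\phi_\iota),$$
is generated by unital copies of the $A_\iota$. These are free with respect to $\phi$, and the state $\phi$ extends each $\phi_\iota$ and has faithful GNS representation. This notation is kept until §3. The failure of the states to be faithful is measured by the left kernels
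$$N_\iota=\{a\in A_\iota:\phi_\iota(a^*a)=0\},\qquad N=\{x\in A:\phi(x^*x)=0\}.$$

Dykema [7] proved that $N=0$ if every $N_\iota=0$. His theorem has been extended to amalgamated free products by Ricard (see [13, §2]) and to graph products by Caspers and Fima [3], always with faithful data. Here we remove that hypothesis: Theorem 1.1 determines $N$ in general. Unlike the faithfulness theorem, this result becomes false under amalgamation; see Example 3.1.

We then ask which representations of $A$ are faithful, and which ideal $N$ generates. Theorem 2.1 answers the first question up to compact operators, answers the second, and decides exactly when $A$ is simple.

Simplicity was known in the presence of suitable unitaries [1], [8], [17]. For a Haar unitary in the centralizer of one state, Klisse and Pagliero [15] have recently strengthened simplicity to complete selflessness. Exact criteria were known for finite dimensional algebras with traces [8], [14] and for some related abelian algebras [8]. The criterion for finite dimensional algebras with faithful states is Conjecture 7.3 of [8], and it follows from Theorem 2.1.

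For nonfaithful states, the closest results are the examples of Dykema and Rørdam [10] and a theorem of Gould [11]. Gould finds a purely infinite simple ideal, and a sufficient condition for simplicity, when there are infinitely many factors and all the states are nonfaithful. Theorem 2.1 applies to any number of factors and to all states.

## §1. The main result.

Put $A_\iota^\circ=\ker\phi_\iota$. A *reduced word* is a product $a_1\cdots a_n$ with $n\ge1$, $a_j\in A_{\iota_j}^\circ$ and consecutive indices distinct.

**Theorem 1.1.** *The left kernel $N$ equals the closed left ideal $L$ of $A$ generated by the elements*
$$b\,a_1\cdots a_n\qquad(n\ge0,\ \ b\in N_{\iota_0},\ \ a_j\in A^\circ_{\iota_j},\ \ \iota_0\ne\iota_1,\ \dots,\ \iota_{n-1}\ne\iota_n).$$

When all the $\phi_\iota$ are faithful, the generators vanish and we recover the theorem of [7].

We first fix notation for the construction of $A$. Let $(H_\iota,\xi_\iota)$ be the GNS space of $\phi_\iota$, and put $H_\iota^\circ=H_\iota\ominus\mathbb C\xi_\iota$. The GNS space of $\phi$ is $H=\bigoplus_{n\ge0}H^{(n)}$, where
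$$H^{(0)}=\mathbb C\xi,\qquad H^{(n)}=\bigoplus_{\iota_j\ne\iota_{j+1}}H^\circ_{\iota_1}\otimes\cdots\otimes H^\circ_{\iota_n}.$$
Tensors in the displayed summand are said to begin with $\iota_1$ and end with $\iota_n$. Let $P_\xi$ be the projection onto $\mathbb C\xi$. Let $P_\iota$ be the projection onto the closed span of the tensors beginning with $\iota$, and put $Q_\iota=1-P_\iota$. Then $H=H_\iota\otimes Q_\iota H$, and $A_\iota$ acts on the first factor, as does $A_\iota''\subseteq B(H_\iota)$. Hence
$$Q_\iota aQ_\iota=\phi_\iota(a)Q_\iota\quad(a\in A_\iota),\qquad \sum_\iota P_\iota=1-P_\xi.\tag{1}$$
Hasegawa [12] has studied the algebra generated by $A$ and projections of this kind.

For $\zeta\in H_\iota$ define $\ell_\iota(\zeta)\in B(H)$ by $\ell_\iota(\zeta)\mu=\zeta\otimes Q_\iota\mu$. For $a\in A_\iota$ we have
$$aQ_\iota=\ell_\iota(a\xi_\iota),\qquad a\ell_\iota(\zeta)=\ell_\iota(a\zeta),\qquad \ell_\iota(\zeta')^*\ell_\iota(\zeta)=\langle\zeta,\zeta'\rangle Q_\iota.\tag{2}$$
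Also $\ell_\iota(\zeta)=P_\iota\ell_\iota(\zeta)$ if $\zeta\in H_\iota^\circ$. Put $\ell(\xi)=1$ and $\ell(\zeta_1\otimes\cdots\otimes\zeta_n)=\ell_{\iota_1}(\zeta_1)\cdots\ell_{\iota_n}(\zeta_n)$. This defines a linear map $\ell$ on the algebraic sum of the $H^{(n)}$, contractive on each of them. If $v$ is a linear combination of reduced words whose last index is not $\iota$, then
$$v\mu=(v\xi)\otimes\mu\qquad(\mu\in P_\iota H).\tag{3}$$

Let $H(\iota)$ be the closed span of $\xi$ and the tensors not ending with $\iota$. Identifying $\zeta\otimes\xi_\iota$ with $\zeta$ gives a second factorization, $H=H(\iota)\otimes H_\iota$. The next two lemmas adapt the compression argument of [7].

**Lemma 1.2.** *In this factorization, $A\subseteq B(H(\iota))\otimes_{\min}A_\iota$.*

*Proof.* If $a\in A_j$ with $j\neq\iota$, then $H(\iota)$ is invariant under $a$, and $a$ acts as $a|_{H(\iota)}\otimes1$. If $a\in A_\iota$, then $H(\iota)\ominus\mathbb C\xi$ is invariant, and $a$ acts as $a_0\otimes1+P_\xi\otimes a$. Here $a_0$ is the restriction of $a$ to that subspace, extended by zero. ∎

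Thus a representation of $A_\iota$ on $R$ induces a representation of $A$ on $H(\iota)\otimes R$. Write $R^{\rm null}=\{r\in R:N_\iota r=0\}$ and $Z_\iota=H_\iota^\circ\cap H_\iota^{\rm null}$. Let $Z\subseteq H$ be the closed span of $\xi$ and the subspaces $Z_{\iota_1}\otimes\cdots\otimes Z_{\iota_n}$.

**Lemma 1.3.** *$N$ annihilates $Z$. It also annihilates $(Z\cap H(\iota))\otimes R^{\rm null}$ in every induced representation.*

*Proof.* Let $x\in N$, and suppose $\zeta\in H(\iota)$ satisfies $x\zeta=0$. Let $\omega_\zeta$ be the vector functional of $\zeta$. The slice $b=(\omega_\zeta\otimes\mathrm{id})(x^*x)$ is a positive element of $A_\iota$ with $\phi_\iota(b)=\|x\zeta\|^2=0$. So $b\in N_\iota$, and
$$\|x(\zeta\otimes r)\|^2=\langle br,r\rangle=0\qquad(r\in R^{\rm null}).$$
Start from $x\xi=0$ and take $R=H_\iota$. Induction on length gives $xZ=0$. One more application, with $R$ arbitrary, gives the second assertion. ∎

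Now let $B(H)$ act unitally, but not necessarily normally, on a Hilbert space $K$. Define $\gamma_n:H\otimes K\to K$ by $\gamma_n(\zeta\otimes\mu)=\ell(\zeta)\mu$ for $\zeta\in H^{(n)}$, and by zero on the other lengths. By (2), $\gamma_n$ is a partial isometry. Its range $K_n$ decreases with $n$. Put
$$K_\infty=\bigcap_nK_n,\qquad R_*=\bigcap_\iota Q_\iota K,\qquad R_\iota=(A_\iota Q_\iota K)^\perp .$$
The space $R_\iota$ is invariant under $A_\iota$.

Part (a) of the next lemma is a Wold decomposition, in the spirit of [16]. Part (b) uses the averaging over lengths familiar from Pimsner algebras [2, §4.6].

**Lemma 1.4.** (a) *The maps $\zeta\otimes r\mapsto\ell(\zeta)r$ define an $A$-equivariant unitary*
$$(H\otimes R_*)\oplus\bigoplus_\iota\bigl(H(\iota)\otimes R_\iota\bigr)\longrightarrow K\ominus K_\infty .$$

(b) *The maps $\beta_n=n^{-1/2}\sum_{m=1}^n\gamma_m^*|_{K_\infty}$ are isometries, and $\|(x\otimes1)\beta_n-\beta_nx\|\to0$ for all $x\in A$.*

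*Proof.* (a) By (2), $P_\iota K$ is the orthogonal sum of $R_\iota$ and the closed span of $\ell_\iota(H_\iota^\circ)K$. Hence $K\ominus K_1=R_*\oplus\bigoplus_\iota R_\iota$.

For $n\ge1$, let $e$ run through an orthonormal basis of $H^{(n)}$ formed from bases of the $H_\iota^\circ$. The $\ell(e)$ are partial isometries with orthogonal ranges. If $e$ ends with $\iota$, the initial space of $\ell(e)$ is
$$Q_\iota K=R_*\oplus\bigoplus_{j\ne\iota}R_j\oplus Q_\iota K_1.$$
Thus $K_n\ominus K_{n+1}$ is the orthogonal sum of the spaces $\ell(e)R_*$ and the spaces $\ell(e)R_j$ with $e\in H(j)$. This proves unitarity. Equivariance for $a\in A_j$ is immediate on $\xi\otimes R_j$. On all other tensors it is given by the first two identities in (2). In particular, $K_\infty$ reduces $A$.

(b) The $\gamma_m^*$ are isometric on $K_\infty$ and have orthogonal ranges, so $\beta_n$ is an isometry. Put $\Gamma_n=\gamma_1+\dots+\gamma_n$, and let $a\in A_\iota$. By (2), $a\ell(\zeta)=\ell(a\zeta)$ for $\zeta\in H^{(m)}$ with $m\ge2$. Since $a$ changes length by at most one, the operator $a\Gamma_n-\Gamma_n(a\otimes1)$ vanishes on $H^{(m)}\otimes K$ unless $m\in\{0,1,n,n+1\}$. Its norm is therefore at most $16\|a\|$. Taking adjoints proves the claim for elements of $A_\iota$. The elements for which the claim holds form a closed subalgebra, which must be $A$. ∎

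*Proof of Theorem 1.1.* If $b\in N_\iota$, then $bQ_\iota=0$ by (2). This gives $L\subseteq N$. It also shows that $h=P_\iota hP_\iota$ for positive $h\in N_\iota$.

A closed left ideal is the intersection of the left kernels of the states vanishing on it [6, 2.9.5], and states of $A$ extend to $B(H)$. So it suffices to show, for $K$ as above and $\eta\in K$, that $L\eta=0$ implies $N\eta=0$. By Lemma 1.4(a), we may assume that $\eta$ lies in $H\otimes R_*$, in one of the spaces $H(\iota)\otimes R_\iota$, or in $K_\infty$.

Let $h\in N_\iota$ be positive, and let $v$ be $1$ or a reduced word whose last index is not $\iota$. By (3), $h\ell(v\xi)^*=hv^*\in L$. By continuity,
$$\eta\perp\ell(\zeta)hK\qquad(\zeta\in H(\iota)\cap H^{(n)},\ n\ge0).\tag{4}$$
The ranges of such elements $h$ span dense subspaces of $H_\iota^\circ\ominus Z_\iota$ and of $R_\iota\ominus R_\iota^{\rm null}$. Moreover,
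$$\ell(\zeta\otimes h\zeta'\otimes\zeta'')=\ell(\zeta)\,h\,\ell(\zeta'\otimes\zeta'')\qquad(\zeta'\in H_\iota^\circ).$$
Hence (4) implies that $\eta\perp\ell(\theta)K$ for every $\theta\in H^{(n)}$ orthogonal to $Z$.

In the first case, it follows that $\eta\in Z\otimes R_*$. In the second, using (4) again, $\eta\in(Z\cap H(\iota))\otimes R_\iota^{\rm null}$. Lemma 1.3 settles both. In the third case, $\beta_n\eta\in Z\otimes K$ for all $n$. For $x\in N$, Lemmas 1.3 and 1.4(b) then give
$$\|x\eta\|=\lim_n\|(x\otimes1)\beta_n\eta\|=0.\qquad∎$$

## §2. Ideals.

Ideals are closed and two-sided. Put $A_c=A\cap\mathbb K(H)$, where $\mathbb K$ denotes the compact operators.

Call the free product *degenerate* if $I=\{1,2\}$ and $\dim H_1=\dim H_2=2$. In that case $A$ is not simple. Indeed, take unit vectors $\zeta_\iota\in H_\iota^\circ$. Modulo compacts, $u=\ell(\zeta_1)+\ell(\zeta_2)$ is a unitary exchanging $P_1$ and $1-P_1$, and $A$ lies in $C^*(u,P_1)$. Since $u^2$ is central there, $A$ has a two-dimensional representation. **For the rest of this section the free product is not degenerate.**

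An *atom* of $\phi_\iota$ is an irreducible representation $\pi$ of $A_\iota$, up to equivalence, that occurs in $H_\iota$ with finite multiplicity $r\ge1$. The component of $\xi_\iota$ in the isotypic subspace $H_\pi\otimes\mathbb C^r$ can be written as
$$\sum_{j=1}^r\lambda_j^{1/2}f_j\otimes f_j'$$
with orthonormal systems $(f_j)$ and $(f'_j)$. All the $\lambda_j$ are positive because $\xi_\iota$ is cyclic. The *weight* of $\pi$ is
$$w(\pi)=\Bigl(\sum_j\lambda_j^{-1}\Bigr)^{-1}\le r^{-2}\sum_j\lambda_j .$$
This quantity comes from the work of Dykema [9] and Ueda [18] on von Neumann algebra free products.

We call $\pi$ *full* if $r=\dim\pi$, and *compact* if $\pi$ does not vanish on $A_\iota\cap\mathbb K(H_\iota)$. For $A_\iota=C(X)$, the atoms are the point masses, all of them are full, and the compact ones are those at isolated points.

For a family $\pi=(\pi_\iota)_{\iota\in I}$ of atoms, put
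$$d(\pi)=\sum_\iota\bigl(1-w(\pi_\iota)\bigr).$$
If $d(\pi)\le1$, then at most one $\pi_\iota$ has multiplicity greater than one. Let $\mathcal F$ be the set of families of full atoms with $d(\pi)\le1$. If $I$ is finite, let $\mathcal G$ be the set of families of compact atoms with $d(\pi)<1$. If $I$ is infinite, put $\mathcal G=\emptyset$.

**Theorem 2.1.**

(a) *The set $\mathcal F$ is finite. The finite dimensional irreducible representations of $A$ are exactly the tensor products $\bigotimes_\iota\pi_\iota$ with $\pi\in\mathcal F$. Let $J$ be the intersection of their kernels, with $J=A$ if $\mathcal F=\emptyset$.*

(b) *Every ideal of $A$ is contained in $A_c$ or contains $J$. The algebra $J/(J\cap A_c)$ is simple and infinite dimensional.*

(c) *$A_c\ne0$ if and only if $\mathcal G\ne\emptyset$.*

(d) *If $\phi$ is not faithful, then $J$ is the ideal generated by $N$, and $J/(J\cap A_c)$ is purely infinite.*

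*In particular, $A$ is simple if and only if $\mathcal F=\mathcal G=\emptyset$.*

Here are three consequences.

- If one $A_\iota$ is simple and infinite dimensional, or one $A_\iota''$ has no minimal projections, then $A$ is simple.
- For two finite dimensional algebras with faithful states, every atom is full and compact. So $A$ is simple exactly when $w(\pi_1)+w(\pi_2)<1$ for all pairs of atoms. This is Conjecture 7.3 of [8]. (In the degenerate case both conditions fail.)
- Choda and Dykema [4] conjectured that a simple reduced free product with nontracial state is purely infinite. Part (d) proves this whenever some $\phi_\iota$ is not faithful. We do not settle the faithful case.

For $k\in I$, associativity of the free product lets us regard $A$ as the free product of $A_k$ and the algebra generated by the other factors. This does not change $P_k$, and the resulting product of two factors is not degenerate.

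The first lemma uses an aperiodic word, as in Cuntz's proof of the simplicity of $\mathcal O_n$ [5].

**Lemma 2.2.** *If $x\in A$ is positive and not compact, and $k\in I$, then $P_kv^*xvP_k\ge P_k$ for some $v\in A$.*

*Proof.* We may assume that $I=\{1,2\}$ and that $x$ has essential norm $4$. Choose a self-adjoint $x_0$ with $\|x-x_0\|<1$ that is a finite sum of products $a_1\cdots a_n$ of elements of $A_1\cup A_2$.

Let $W_j$ be the closed span of the tensors ending with $j$. Since $A_\iota W_j\subseteq W_j\oplus\mathbb C\xi$, the projections onto $W_1$ and $W_2$ commute with $A$ modulo compacts. So for some $j$, the compression of $x$ to $W_j$ has essential norm $4$.

Impose on $\eta\in W_j$ the conditions $a_t\cdots a_n\eta\perp\xi$, for all final segments of the products in $x_0$. They define a closed subspace of finite codimension. A dense linear subspace meets such a subspace densely. Hence we can choose a unit vector $\eta$ satisfying these conditions, with $\langle x\eta,\eta\rangle>3$, and with $\eta=v_0\xi$ for a linear combination $v_0$ of reduced words whose last index is $j$. Applying the letters one at a time gives
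$$x_0\eta\in W_j,\qquad x_0(\eta\otimes\mu)=(x_0\eta)\otimes\mu\quad(\mu\in P_{3-j}H).$$
Let $m$ bound the lengths occurring in $\eta$ and $x_0\eta$.

Choose unit vectors $u_\iota\in A_\iota^\circ\xi_\iota$. By nondegeneracy, one of these two spaces contains a further unit vector $u'$ orthogonal to $u_1$ and $u_2$. Form an alternating tensor $\theta$ from $u_1,u_2,u'$ that begins with $3-j$, does not end with $k$, and contains $u'$ exactly once, in a position $p>m$.

Suppose $\eta',\eta''\in W_j$ have lengths $n'<n''\le m$. Then
$$\eta'\otimes\theta\otimes P_kH\ \perp\ \eta''\otimes\theta\otimes P_kH,$$
because position $n'+p$ holds $u'$ on the left and $u_1$ or $u_2$ on the right. Consequently $V\mu=\eta\otimes\theta\otimes\mu$ is an isometry from $P_kH$ to $H$, and
$$V^*x_0V=\langle x_0\eta,\eta\rangle1\ge2.$$
So $V^*xV\ge1$. By (3), $V$ is the restriction of an element $v\in A$. ∎

We shall use an elementary estimate that also appears in [11]. Suppose a projection $Q$ and a state $\psi$ satisfy $QaQ=\psi(a)Q$ for all $a$ in a unital C\*-algebra of operators. If $0\le a\le1$ and $a$ fixes a unit vector $\eta$, then
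$$\|Q\eta\|^2=\|Qa\eta\|^2\le\psi(a^2)\le\psi(a).\tag{5}$$
Recall also that the C\*-algebra generated by two noncommuting projections has an irreducible representation of dimension two, in which both have rank one. We write $\mathrm{Tr}_E$ for the trace of the compression to a finite dimensional subspace $E$.

**Lemma 2.3.** *Let $\mathcal I\not\subseteq A_c$ be a proper ideal, with quotient map $\sigma$. Then $\sigma(A)$ is finite dimensional, the algebras $\sigma(A_\iota)$ commute with one another, and there are constants $C_\iota$ such that*
$$\|\sigma(a)\|\le C_\iota\|a\xi_\iota\|\qquad(a\in A_\iota).\tag{6}$$

*Proof.* By associativity it suffices to treat $I=\{1,2\}$. Let $K_\sigma$ be the space of the universal representation of $\sigma(A)$. Realize it as an $A$-invariant subspace of a representation space $K$ of $B(H)$ [6, 2.10.2].

Apply Lemma 2.2 with $k=\iota$ to a positive noncompact $x\in\mathcal I$, and put $z=x^{1/2}v\in\mathcal I$. For $\eta\in K_\sigma$ we have $z\eta=0$, so $\|P_\iota\eta\|\le\|zP_\iota\eta\|=\|zQ_\iota\eta\|$. With $C_\iota=1+\|z\|$, this gives
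$$\|\eta\|\le C_\iota\|Q_\iota\eta\|\qquad(\eta\in K_\sigma).\tag{7}$$
Replace $\eta$ by $a^*\eta$ and use $\|Q_\iota a^*\|=\|a\xi_\iota\|$. This proves (6).

If $\sigma(A_\iota)$ were infinite dimensional, it would contain a self-adjoint element with infinite spectrum. Functional calculus would then give, for every $n$, positive $a_1,\dots,a_n\in A_\iota$ with $\|\sigma(a_j)\|=1$ and $\sum a_j^2\le1$. But (6) forces $n\le C_\iota^2$. So both $\sigma(A_\iota)$ are finite dimensional, and it remains to show that they commute.

Suppose that projections $p_\iota\in\sigma(A_\iota)$ do not commute. Since $K_\sigma$ is universal, it contains a two-dimensional subspace $E$ that is invariant and irreducible for $p_1,p_2$.

Let $h\in A_\iota\cap\mathcal I$ with $0\le h\le1$. Lift $p_\iota$ to a positive contraction $a\in A_\iota$. Multiplying $a$ and $1-a$ on both sides by $(1-h)^{1/2}$ gives positive lifts of $p_\iota$ and $1-p_\iota$ with sum $1-h$. By (5),
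$$\mathrm{Tr}_E(Q_\iota)\le1-\phi_\iota(h).$$
On the other hand, $Q_1+Q_2\ge1$. Therefore $\mathrm{Tr}_E(Q_\iota)=1$ and $\phi_\iota(h)=0$ for both indices. Since the GNS representations are faithful, $A_\iota\cap\mathcal I=0$. Thus $A_\iota$ is finite dimensional, and $\phi_\iota$ is faithful by (6). We regard $p_\iota$ as an element of $A_\iota$. By nondegeneracy we may assume $\dim A_1\ge3$.

Let $p$ be $p_1$ or $1-p_1$, and let $\eta\in pE$ be a unit vector. Since $\mathrm{Tr}_E(Q_1)=1$, equality holds in (5), so $\|Q_1\eta\|^2=\phi_1(p)$. By (1), $\phi_1(p)^{-1}pQ_1p$ is a projection, and the equality says that it fixes $\eta$. Hence $\eta\in pQ_1K$.

Put
$$S=\{c\in A_1:\phi_1(c)=\phi_1(cp_1)=0\}.$$
For $c\in S$ we have $Q_1cpQ_1=0$ for both choices of $p$. So $Q_1cE=0$, and (7) gives $cE=0$. The annihilator of $E$ in $A_1$ therefore contains $S$. It meets $\mathrm{span}\{1,p_1\}$ trivially, and $S$ has codimension at most two, so it equals $S$. Thus $S$ is a nonzero left ideal on which $\phi_1$ vanishes. This contradicts the faithfulness of $\phi_1$. ∎

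The next two lemmas account for the numerical conditions in the theorem.

**Lemma 2.4.** *For each $\iota$, let $(e^\iota_{ij})_{i,j\le r_\iota}$ be matrix units and $Q_\iota$ a projection on a Hilbert space $K$, with*
$$Q_\iota e^\iota_{ij}Q_\iota=\delta_{ij}\lambda^\iota_jQ_\iota,\qquad\lambda_j^\iota>0.$$
*Put $w_\iota=(\sum_j1/\lambda_j^\iota)^{-1}$ and $G_\iota=\sum_{i,j}(\lambda^\iota_j)^{-1}e^\iota_{ij}Q_\iota e^\iota_{ji}$. Suppose $E\cong\bigotimes_\iota\mathbb C^{r_\iota}$ is a finite dimensional subspace of $K$ on which each system of matrix units acts in the standard way on its own factor. Then there is a normal state $\omega$ of $B(K)$, with support $E$, such that*
$$\omega(Q_\iota)=w_\iota\,\omega(G_\iota)\le w_\iota\qquad(\iota\in I).$$

*Proof.* For fixed $\iota$, the operators $(\lambda_j^\iota)^{-1/2}e^\iota_{ij}Q_\iota$ are partial isometries with orthogonal ranges. So $G_\iota$ is a projection. Let $\omega$ have density $\rho=\bigotimes_\iota\mathrm{diag}(w_\iota/\lambda_j^\iota)$ on $E$. Then $\sum_{i,j}(\lambda^\iota_j)^{-1}e^\iota_{ji}\rho e^\iota_{ij}=\rho/w_\iota$, which gives the identity. ∎

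For an atom $\pi_\iota$, let $e_{ij}\in A_\iota''$ be the matrix unit $f_j\mapsto f_i$ on the first factor of the isotypic subspace, extended by zero. Let $M_\iota$ be the span of these matrix units, and let $s_\iota$ be its unit. Note that $e_{ij}\xi_\iota=\lambda_j^{1/2}f_i\otimes f_j'$.

If $\pi_\iota$ is full, then $s_\iota$ is central in $A_\iota''$ and $\pi_\iota(a)=as_\iota$. If $\pi_\iota$ is compact, then $M_\iota\subseteq A_\iota$. Indeed, $A_\iota\cap\mathbb K(H_\iota)$ is a direct sum of elementary ideals, and one of them is then $\mathbb K(H_{\pi_\iota})\otimes1$.

**Lemma 2.5.** *Let $\pi$ be a family of atoms with $d(\pi)\le1$, and let $M_\iota$ act on the $\iota$-th factor of $E=\bigotimes\mathbb C^{r_\iota}$. There are isometries $U_t:E\to H\otimes E$, for $0<t<1$, such that*
$$\lim_{t\to1}\|(a\otimes1)U_t-U_ta\|=0\qquad(a\in M_\iota,\ \iota\in I).$$

*Proof.* Define $T_\iota:E\to H_\iota\otimes E$ by
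$$T_\iota\mu=\sum_{i,j}\lambda_j^{-1}e_{ij}\xi_\iota\otimes e_{ji}\mu.$$
Direct computation gives $(a\otimes1)T_\iota=T_\iota a$ for $a\in M_\iota$. It also gives $T_\iota\mu=\xi_\iota\otimes\mu+T_\iota^\circ\mu$, where $T_\iota^\circ$ maps into $H_\iota^\circ\otimes E$ and $T_\iota^{\circ*}T_\iota^\circ=w(\pi_\iota)^{-1}-1$.

Put $c_\iota=t^2(w(\pi_\iota)^{-1}-1)$. Since $t<1$ and $d(\pi)\le1$, we have $s:=\sum c_\iota/(1+c_\iota)<1$. In particular $\sum c_\iota<\infty$. Define
$$Y_t\mu=\xi\otimes\mu+\sum_{n\ge1}\ \sum_{\iota_j\ne\iota_{j+1}}t^n\,T^\circ_{\iota_n}\cdots T^\circ_{\iota_1}\mu ,$$
where each operator acts on the factor $E$. The terms are orthogonal, so $Y_t^*Y_t$ is the scalar $1+\sum c_{\iota_1}\cdots c_{\iota_n}$, provided this sum converges.

Let $b$ be the partial sum over lengths at most $n$, and let $b_\iota$ be its part with $\iota_1=\iota$. Then $b_\iota\le c_\iota(b-b_\iota)$, so $b\le1+sb$. This proves convergence.

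With respect to $H=H_\iota\otimes Q_\iota H$, we have
$$Y_t=\bigl(1\otimes(Q_\iota\otimes1)Y_t\bigr)\bigl(T_\iota-(1-t)T_\iota^\circ\bigr).$$
Hence $\|(a\otimes1)Y_t-Y_ta\|\le2(1-t)\|a\|\|T^\circ_\iota\|\|Y_t\|$. Take $U_t=Y_t/\|Y_t\|$. ∎

*Proof of Theorem 2.1.* We first note that $A/A_c$ is infinite dimensional. For $v$ as in (3), let $\mu$ run through unit tensors of increasing length. This shows that the essential norm of $v$ is at least $\|v\xi\|$, and the vectors $v\xi$ fill an infinite dimensional space.

**Parts (a) and (b).** Let $\mathcal I\not\subseteq A_c$ be an ideal, and consider an irreducible representation of $A/\mathcal I$ on $E$. By Lemma 2.3, it is a finite dimensional tensor product of irreducible representations $\pi_\iota$ of the $A_\iota$.

By (6), for each $\mu\in H_{\pi_\iota}$ the map $a\xi_\iota\mapsto\pi_\iota(a)\mu$ is a bounded intertwiner. Every intertwiner $H_\iota\to H_{\pi_\iota}$ has this form. So $\pi_\iota$ has multiplicity $\dim\pi_\iota$, and is a full atom.

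Embed $E$ in a representation space $K$ of $B(H)$. Regard $M_\iota$ as a central summand of $A_\iota^{**}$, acting on $K$. The first relation in (1) extends to $A_\iota^{**}$ by normality. Lemma 2.4 gives $d(\pi)\le\sum\omega(P_\iota)\le1$. Thus $\pi\in\mathcal F$.

Conversely, let $\pi\in\mathcal F$. In Lemma 2.5 we have $((1-s_\iota)\otimes1)U_t\to0$. Hence $(a\otimes1)U_t-U_t\pi_\iota(a)\to0$ for all $a\in A_\iota$. Taking sums and products, we get $\|(\bigotimes\pi_\iota)(x)\|\le\|x\|$ on the algebraic free product. So $\bigotimes\pi_\iota$ extends to $A$.

The kernel of a finite dimensional representation is not contained in $A_c$. We have therefore found all the finite dimensional irreducible representations. We have also shown that every ideal $\mathcal I\not\subseteq A_c$ contains $J$.

To see that $\mathcal F$ is finite, note that the weights of the atoms of $\phi_\iota$ sum to at most $1$. A full atom has weight less than $1$, because $A_\iota\ne\mathbb C$. Choose $\delta>0$ so that all full atoms at two fixed indices have weight at most $1-\delta$. Then $\pi\in\mathcal F$ forces $w(\pi_\iota)\ge\delta$ for every $\iota$, which leaves finitely many choices at each index. If $\mathcal F\neq\emptyset$, all but finitely many indices have an atom of weight greater than $1-\delta$, and at these indices there is only one choice.

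Thus $J$ has finite codimension, and $J/(J\cap A_c)$ is infinite dimensional. It is simple because ideals of $J$ are ideals of $A$.

**Part (c).** Let $\pi\in\mathcal G$. Choose $k$ with $r_\iota=1$ for $\iota\ne k$, and let $e_{ij}$ be the matrix units of $M_k$. Put
$$h=(1-s_k)+\sum_{\iota\ne k}\sum_{i,j}e_{ji}(1-s_\iota)e_{ij}\in A.$$
By Lemma 2.5, $(h\otimes1)U_t\to0$, so the positive operator $h$ is not invertible.

Suppose $h$ is not invertible modulo compacts either. Then $h\eta=0$ for a nonzero vector $\eta$ in a representation of the Calkin algebra. The space $M_k\eta$ is nonzero and is fixed pointwise by every $s_\iota$. So it contains a subspace $E$ as in Lemma 2.4. The formula for $e_{ij}\xi_\iota$ shows that $G_\iota=s_\iota$ in $B(H)$. Hence $\omega(Q_\iota)=w(\pi_\iota)$. Since $I$ is finite, $d(\pi)=\omega(1-P_\xi)=1$, a contradiction.

So $0$ is an isolated point of the spectrum of $h$. Its spectral projection is a nonzero finite rank element of $A$.

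Conversely, suppose $A_c\ne0$. Then $I$ is finite. Otherwise the algebra generated by finitely many factors would act on $H$ with infinite multiplicity, and the norm and essential norm would agree on a dense subalgebra of $A$.

Let the commutant $D_\iota=A_\iota'\subseteq B(H_\iota)$ act on the second factor of $H=H(\iota)\otimes H_\iota$. By Lemma 1.2 it commutes with $A$. The projections $Q'_\iota$ onto $H(\iota)$ satisfy
$$Q'_\iota bQ'_\iota=\langle b\xi_\iota,\xi_\iota\rangle Q'_\iota\quad(b\in D_\iota),\qquad\sum_\iota(1-Q_\iota')=1-P_\xi .$$
The range of a nonzero finite rank projection in $A_c$ contains a subspace $E$ that is invariant and irreducible for the $D_\iota$ jointly. Since $\xi$ is cyclic, $aE\not\perp\xi$ for some $a\in A$, and $aE$ carries an equivalent representation. So we may assume that $E\subseteq A_cH$ and $E\not\perp\xi$.

We claim that the $D_\iota$ commute with one another on $E$. If not, two projections from different algebras $D_\iota$ and $D_j$ have a two-dimensional irreducible subspace $E'$. After applying an element of $A$, we may again assume $E'\not\perp\xi$. Then (5) gives the contradiction
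$$2\ge\mathrm{Tr}_{E'}(Q'_\iota+Q'_j)\ge\mathrm{Tr}_{E'}(1+P_\xi)>2 .$$

Thus $E=\bigotimes\mathbb C^{r_\iota}$, and $D_\iota$ acts through a central summand $D_\iota z_\iota\cong M_{r_\iota}(\mathbb C)$. The space $z_\iota H_\iota$ is the isotypic subspace of an atom $\pi_\iota$. Apply Lemma 2.4 to the projections $Q'_\iota$ and the matrix units $f_j'\mapsto f_i'$ of $D_\iota z_\iota$. This gives
$$d(\pi)\le1-\omega(P_\xi)<1.$$
Finally, $1\otimes z_\iota$ fixes $E\subseteq A_cH$, so $(1\otimes z_\iota)y\ne0$ for some $y\in A_c$. Some slice $b$ of $y$ by a vector functional then has $z_\iota b\ne0$. By Lemma 1.2, $b\in A_\iota\cap\mathbb K(H_\iota)$. Hence each $\pi_\iota$ is compact, and $\pi\in\mathcal G$.

**Part (d).** A full atom of $\phi_\iota$ annihilates $N_\iota$, so $N\subseteq J$ by Theorem 1.1. The same theorem provides an index $k$ and a positive nonzero $h\in N_k$. This $h$ is not compact, since $Q_kH$ is infinite dimensional. By (b), $N$ generates $J$.

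We now use $h$ for Cuntz comparison, as Gould does in [11]. Since $h=P_khP_k$, Lemma 2.2 gives $h^2\le hv^*xvh$. So $h\precsim x$ for every positive noncompact $x\in A$.

Regard $A$ as a free product of two factors, one of them $A_k$. Choose $a\in A_k$ with $\|ha\xi_k\|=1$, and note that $ha\in A_k^\circ$. By nondegeneracy there are reduced words $v_1,v_2$ of length four, both with first letter $ha$, such that $v_1\xi$ and $v_2\xi$ are orthonormal. By (3), the elements $y_i=v_ih\in hAh$ satisfy $y_i^*y_j=\delta_{ij}h^2$. Hence $h\oplus h\precsim h$.

The image $\bar h$ of $h$ in the simple algebra $J/(J\cap A_c)$ is full, and it dominates all its finite multiples. So it dominates every positive element. Thus $y\precsim\bar h\precsim x$ for all nonzero positive $x,y$ in this infinite dimensional algebra, which is therefore purely infinite.

The simplicity criterion follows from (a)–(c), since $A$ is infinite dimensional and $1\notin A_c$. ∎

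## §3. An example.

Theorem 1.1 can be stated for reduced amalgamated free products, with conditional expectations in place of states. If all the expectations are faithful, the statement is Ricard's theorem. In general it is false, even over a central copy of $C[0,1]$.

**Example 3.1.** Let $B=C[0,1]$, with coordinate function $t$, and let $u=e_{12}+e_{21}\in M_2(\mathbb C)$. Put
$$A_1=\{f\in C([0,1],M_2(\mathbb C)):f(0)\in\mathrm{span}\{1,u\}\},\qquad\Phi_1(f)=f_{11},$$
$$A_2=B\oplus B,\qquad\Phi_2(f,g)=(1-t)f+tg.$$
Both expectations have faithful GNS representations. Let $(A,\Phi)$ be the reduced free product over $B$, with cyclic vector $\xi$. Define $N_\iota$, $N$ and $L$ as before. We show that $N\ne L$.

We have $N_2=0$ and $N_1=\{f\in A_1:fe_{11}=0\}$. Every element of $N_1$ vanishes at $0$. Since $t$ is central in $A$, it follows that $L\subseteq\overline{tA}$.

Let $y=(0,1)\in A_2$, $g_n=\min(nt,1)$ and $q_n=g_ne_{22}\in N_1$. As in the scalar case, a self-adjoint $h\in N_1$ satisfies $h=P_1hP_1$. Therefore $hyh=h\Phi_2(y)h=th^2$, and
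$$\|y(q_n-q_m)\|^2=\|t(g_n-g_m)^2\|\le1/\min(n,m).$$
So $yq_n$ converges to some $c\in\overline{tA}$. Put $x=(y-c)u$.

Since $(g_n-q_n)u=g_ne_{12}\in N_1$ and $\Phi(uyu)=t$, we get
$$\|x\xi\|^2=\lim_n\|(1-g_n)yu\xi\|^2=\lim_n\|(1-g_n)^2t\|=0.$$
Thus $x\in N$. If $x$ belonged to $\overline{tA}$, so would $y=xu+c$, and then $\|(1-g_n)y\|\to0$. But this norm, computed in $A_2$, equals $1$ for every $n$. Hence $x\in N\setminus L$.
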